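\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{NB}{Note}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\is}{\operatorname{is}}
\newcommand{\tr}{\operatorname{tr}}

\title{Monotone patterns of every length in alternating permutations and reading words of diagonal strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewis introduced a class $\LL_{n,k}$ of permutations, with $\LL_{n,2}$ the alternating permutations of length $2n$, and showed that its elements avoiding $12\cdots(k+2)$ correspond to rectangular standard Young tableaux. We treat increasing patterns of every length. We give a bijection from $\LL_{n,k}(12\cdots(d+1))$ to an explicit set of tableaux of shape $\langle d^n\rangle$ for all $d\ge k$. For fixed $k$ we prove an asymptotic formula that holds uniformly in $d$ and expresses the size of this set as an elementary multiple of the number of all permutations avoiding the same pattern. In particular, alternating permutations avoiding $12\cdots(d+1)$ have growth rate $d\cot(\pi/2d)$.

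We also show that the RSK shape of a random element of $\LL_{n,k}$ is asymptotically Plancherel distributed, so that its longest increasing subsequence obeys the Tracy--Widom law.
\end{abstract}

\section{Introduction}

The number $u_d(N)$ of permutations of length $N$ that avoid $12\cdots(d+1)$ is well understood. Gessel \cite{Gessel} found its generating function, Regev \cite{Regev} its asymptotics for fixed $d$, and Baik, Deift and Johansson \cite{BDJ} its behavior for $d$ near $2\sqrt N$. Much less is known about the same question for the set $A_N$ of alternating permutations. Lewis \cite{Lewis} placed $A_{2n}$ in a family $\LL_{n,k}$, made up of permutations with $n$ increasing blocks of length $k$. He proved that the elements of $\LL_{n,k}$ avoiding $12\cdots(k+1)$ and $12\cdots(k+2)$ are equinumerous with the standard Young tableaux of shapes $\langle k^n\rangle$ and $\langle (k+1)^n\rangle$, respectively. For alternating permutations this settles the patterns $123$ and $1234$.

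Mei and Wang \cite{MW} extended the second result to a mixture of blocks of lengths $k$ and $k+1$. Chen \cite{Chen} showed that for arbitrary blocks the count is symmetric and Schur-concave in the block lengths, and evaluated it when all but two blocks have length $k$. Other work has concerned Wilf-equivalences \cite{Bona, CCZ, GJ}, the pattern $2143$ \cite{Lewis2}, and patterns of length three \cite{Luo}. To our knowledge, not even the growth rate of $|A_N(12345)|$ has been determined.

In this paper we remove the restriction on the length of the pattern. We extend Lewis's bijection to $\LL_{n,k}(12\cdots(d+1))$ for every $d\ge k$, and we count this set asymptotically for fixed $k$, with no assumption on how $d$ varies with $n$. For alternating permutations of even length $N$ the result is
\[
|A_N(12\cdots(d+1))|\sim \frac{4\cos^d\phi}{d\sin2\phi}\cdot
\frac{(\sec\phi)^{2(d^2-1)\psi(d/\sqrt N)/3}}{(d\tan\phi)^N}\cdot u_d(N),
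\qquad \phi=\frac{\pi}{2d},
\]
uniformly in $d\ge2$, where
\begin{equation}\label{psi}
\psi(x)=\begin{cases}\frac32-\frac9{16}x^2+\frac1{16}x^4,&0\le x\le2,\\[2pt] x^{-2},&x\ge2.\end{cases}
\end{equation}
For example, $|A_{2n}(12345)|$ is asymptotic to a constant times $(48+32\sqrt2)^nn^{-15/2}$.

Section \ref{defs} contains definitions. In Section \ref{bij} we give the bijection, together with a consequence for doubly-alternating permutations. In Section \ref{asym} we prove the asymptotic formula, which is our main result. We deduce that no formula of hook-length type exists when $k\ge2$ and $d\ge k+2$, except possibly for $(k,d)=(3,6)$. Section \ref{odd} covers alternating permutations of odd length and decreasing patterns. In Section \ref{shape} we compare RSK shapes with those of ordinary permutations and obtain the Tracy--Widom law. The bijection holds for all parameters, but the asymptotic results are proved only for fixed $k$.

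\section{Definitions}\label{defs}

We write $[m]=\{1,\ldots,m\}$, and $S(p)$ for the set of elements of $S$ that avoid the pattern $p$. The length of the longest strictly increasing subsequence of a word $v$ is $\is(v)$. The set $A_N$ consists of those $w\in S_N$ with $w_1<w_2>w_3<\cdots$. Tableaux are drawn in English notation, $f^D$ is the number of standard Young tableaux of a (skew) shape $D$, and $D'$ is the conjugate shape. The \emph{reading word} of a tableau lists its rows from the bottom one to the top one, each from left to right.

A word $c=c_{1,1}\cdots c_{1,k}\,c_{2,1}\cdots c_{n,k}$ of positive integers is an \emph{$(n,k)$-word} if the following hold whenever the entries involved exist:
\begin{description}
\item[L1.] $c_{i,j}<c_{i,j+1}$;
\item[L2.] $c_{i,j+1}\ge c_{i+1,j}$.
\end{description}
We call $c_{i,1}\cdots c_{i,k}$ the $i$th \emph{block}. Lewis's class $\LL_{n,k}$ is the set of permutations in $S_{nk}$ that are $(n,k)$-words. It is also the set of reading words of the standard Young tableaux of the diagonal strip
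\[
D_{n,k}=\langle n+k-1,n+k-2,\ldots,k\rangle/\langle n-1,n-2,\ldots,1\rangle .
\]

\begin{NB}\label{local}
Given L1, condition L2 says that no two consecutive blocks contain a strictly increasing subsequence of length $k+2$. Indeed, if $c_{i,j+1}<c_{i+1,j}$ then the first $j+1$ letters of block $i$ and the last $k+1-j$ letters of block $i+1$ form one. Conversely, if such a subsequence takes $j+1$ letters from block $i$, then the last of these is at least $c_{i,j+1}$ and the next letter is at most $c_{i+1,j}$.
\end{NB}

Our notation for symmetric functions is that of \cite{EC2}. We use three standard facts about the RSK correspondence $w\mapsto(P,Q)$; see \cite[Chapter 7 and Appendix 1]{EC2} and \cite[Chapters 2--5]{Fulton}.
\begin{description}
\item[R1.] If $P$ has shape $\nu$, the longest increasing and decreasing subsequences of $w$ have lengths $\nu_1$ and $\nu'_1$. Also $w^{-1}\mapsto(Q,P)$.
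\item[R2.] The word $w$ is Knuth equivalent to the word that lists the columns of $P$ from left to right, each from bottom to top. Knuth equivalent words have the same value of $\is$, and they remain equivalent when the letters outside an interval are erased.
\item[R3.] If $P$ is standard of shape $\nu$, then exactly $\langle s_D,s_\nu\rangle$ standard tableaux of shape $D$ have a reading word with insertion tableau $P$.
\end{description}

\section{The pattern $12\cdots(k+\ell+1)$}\label{bij}

The \emph{column word} of a standard Young tableau is $c_1c_2\cdots$, where $c_t$ is the index of the column containing $t$.

\begin{thm}\label{bijthm}
Let $n,k\ge1$ and $\ell\ge0$. There is a bijection between $\LL_{n,k}(12\cdots(k+\ell+1))$ and the set of standard Young tableaux of shape $\langle(k+\ell)^n\rangle$ whose column word begins with an $(n,\ell)$-word.
\end{thm}

For $\ell=0$ and $\ell=1$ the condition on the column word is vacuous, and we recover the two results of Lewis. For $k=\ell=2$ we find that $|A_{2n}(12345)|$ counts the standard Young tableaux of shape $\langle4^n\rangle$ whose descents below $2n$ are exactly $2,4,\ldots,2n-2$.

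The map complements the set of columns occupied by each block of the recording tableau. For $\ell=1$ this is Lewis's modified RSK algorithm, which in turn extends a bijection of Ouchterlony \cite{Ouch}. In that case L2 is automatic. The new point is that in general L2 can be read from the recording tableau and survives complementation. Call a standard Young tableau \emph{$(n,k)$-admissible} if its column word is an $(n,k)$-word.

\begin{lemma}\label{adm}
A permutation lies in $\LL_{n,k}$ if and only if its recording tableau is $(n,k)$-admissible.
\end{lemma}
\begin{proof}
Let $w\mapsto(P,Q)$ and let $c$ be the column word of $Q$. By R1 and R2, $w^{-1}$ is Knuth equivalent to the word $v$ obtained by reading $Q$ by columns. Erase from both words the letters outside an interval $[a,b]$. The increasing subsequences of what remains of $w^{-1}$ correspond to those of $w_a\cdots w_b$. The increasing subsequences of what remains of $v$ correspond to the strictly increasing subsequences of $c_a\cdots c_b$. Hence $\is(w_a\cdots w_b)=\is(c_a\cdots c_b)$. By Note \ref{local}, these numbers determine whether L1 and L2 hold.
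\end{proof}

\begin{prop}\label{star}
Let $d=k+\ell$. Among tableaux with at most $d$ columns, there is a bijection $Q\mapsto Q^*$ from the $(n,k)$-admissible ones to the $(n,\ell)$-admissible ones, such that for each $j\in[d]$, column $j$ of $Q$ and column $d+1-j$ of $Q^*$ have total length $n$.
\end{prop}
\begin{proof}
Record $Q$ by the sets $B_1,\ldots,B_n\subseteq[d]$ of letters in the blocks of its column word. A sequence of $k$-subsets of $[d]$ arises from an admissible tableau exactly when
\begin{itemize}
\item[(i)] for each $i$, the number $\#\{i'\le i: j\in B_{i'}\}$ is weakly decreasing in $j$, and
\item[(ii)] $|B_i\cap[t]|-|B_{i+1}\cap[t]|\le1$ for all $i<n$ and $0\le t\le d$.
\end{itemize}
Here (i) says that the shape is a partition after each block. It is then also a partition within each block, because the boxes of a block are added from left to right. Condition (ii) restates L2, which says that $c_{i,j+1}\le t$ implies $c_{i+1,j}\le t$.

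Put $B^*=\{d+1-j: j\in[d]\smallsetminus B\}$. Then
\begin{gather*}
\#\{i'\le i: j\in B^*_{i'}\}=i-\#\{i'\le i: d+1-j\in B_{i'}\},\\
|B^*\cap[t]|=t-k+|B\cap[d-t]|.
\end{gather*}
So $B_1^*,\ldots,B_n^*$ satisfies (i) and (ii), and it defines a tableau $Q^*$ with the stated column lengths. The same construction with $k$ and $\ell$ exchanged is the inverse map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bijthm}]
By R1 and Lemma \ref{adm}, the permutations in question correspond to pairs $(P,Q)$ of the same shape, with at most $d=k+\ell$ columns and with $Q$ admissible. Rotate $P$ by $180^\circ$ and replace each entry $t$ by $nd+1-t$. By Proposition \ref{star}, the result fits with $Q^*$ to form a standard tableau of shape $\langle d^n\rangle$. Cutting the rectangle after the entry $n\ell$ reverses the process.
\end{proof}

For example, take $w=1324$ and $n=k=\ell=2$. Then $P$, $Q$ and $Q^*$ all have rows $124$ and $3$, and the resulting rectangle has rows $1246$ and $3578$.

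Applying $(P,Q)\mapsto(P^*,Q^*)$ gives the following. Its case $\ell=1$ is the result of Ouchterlony and Lewis on doubly-alternating permutations and their generalization.

\begin{cor}
Let $k,\ell\ge1$ and $p=12\cdots(k+\ell+1)$. There is a bijection between $\{w: w,w^{-1}\in\LL_{n,k}(p)\}$ and $\{w: w,w^{-1}\in\LL_{n,\ell}(p)\}$, and it restricts to a bijection between the involutions in the two sets.
\end{cor}

\section{The pattern $12\cdots(d+1)$, uniformly in $d$}\label{asym}

Fix $k\ge2$, and let $N=nk$ and $d\ge k$. Let $I$ be the set of positive integers among $k-1,k-3,\ldots$, and let $J$ be the set of integers less than $d$ among $k+1,k+3,\ldots$. With $\phi_m=m\pi/2d$, define
\begin{gather*}
\rho_{k,d}=\prod_{m\in I}(d\tan\phi_m)^{-2},\qquad
C_{k,d}=\prod_{m\in I}\prod_{m'\in J}\Bigl(1-\frac{\tan^2\phi_m}{\tan^2\phi_{m'}}\Bigr)^{-1},\\
\beta_{k,d}=\frac2k\sum_{m\in I}\sin^2\phi_m=\frac12\Bigl(1-\frac{\sin(k\pi/d)}{k\sin(\pi/d)}\Bigr).
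\end{gather*}

\begin{thm}\label{main}
With $\psi$ as in \eqref{psi}, we have
\[
|\LL_{n,k}(12\cdots(d+1))|\sim C_{k,d}\,(1-\beta_{k,d})^{-(d^2-1)\psi(d/\sqrt N)/3}\,\rho_{k,d}^{\,n}\;u_d(N)
\]
as $n\to\infty$. The ratio of the two sides tends to $1$ uniformly over all $d\ge k$.
\end{thm}

The first two factors on the right lie between positive constants that depend only on $k$. For fixed $d$ we may insert Regev's formula \cite{Regev}
\[
u_d(N)\sim \Gamma_d\,\frac{d^{2N}}{(2N)^{(d^2-1)/2}},\qquad
\Gamma_d=\frac{d^{d^2/2}\,1!\,2!\cdots(d-1)!}{(2\pi)^{(d-1)/2}},
\]
to get a completely explicit result.

\begin{cor}\label{fixed}
For fixed $d\ge k\ge2$,
\[
|\LL_{n,k}(12\cdots(d+1))|\sim C_{k,d}\,\Gamma_d\,\frac{(d^{2k}\rho_{k,d})^n}{\bigl(2(1-\beta_{k,d})N\bigr)^{(d^2-1)/2}}.
\]
\end{cor}

For $d=k$ and $d=k+1$ the right side is $\Gamma_d\,d^{dn}(dn)^{-(d^2-1)/2}$, in agreement with the hook-length formula for $f^{\langle d^n\rangle}$.

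We prove the theorem in four steps. First we write the ratio of the count to $u_d(N)$ as the expected value of a skew Schur function at the eigenvalues of a random unitary matrix. We then estimate the Schur function, locate the eigenvalues, and combine the two. Throughout we put $\beta=\beta_{k,d}$ and
\[
\kappa=\frac{\pi^2(k^2-1)}{36}.
\]
Note that $0<\beta\le\frac12$. Since $\sum_{m\in I}m^2=k(k^2-1)/6$, we have $\beta\sim3\kappa/d^2$ as $d\to\infty$.

\subsection{An average over the unitary group}

In this subsection $D$ is any skew shape with $N$ boxes and no empty row, and $F=s_{D'}$ is assumed not to vanish identically in $d$ variables. Let $L_d$ be the number of standard tableaux of shape $D$ whose reading word avoids $12\cdots(d+1)$. With $g_\nu=\langle s_D,s_\nu\rangle$, facts R1 and R3 give $L_d=\sum_{\nu_1\le d}g_\nu f^\nu$.

Let $U$ be a $d\times d$ unitary matrix with eigenvalues $\zeta_1,\ldots,\zeta_d$. The functions $s_{\nu'}(\zeta)$ with $\nu_1\le d$ are orthonormal for the Haar probability measure $dU$, and the other Schur functions vanish. Since $F=\sum g_\nu s_{\nu'}$ and $p_1^N=\sum f^\nu s_{\nu'}$,
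\begin{equation}\label{integral}
L_d=\int F(\zeta)\,\overline{\tr U}^{\,N}dU,\qquad u_d(N)=\int|\tr U|^{2N}dU.
\end{equation}
The second formula is due to Rains \cite{Rains}.

Let $\PP$ be the probability measure $|\tr U|^{2N}dU/u_d(N)$, with expectation $\EE$. Rotate the eigenvalues to points $z_1,\ldots,z_d$ whose sum is positive, and set
\[
M_j=\frac1d\sum_az_a^j,\qquad r=M_1=\frac{|\tr U|}{d},\qquad X=-2N\log r .
\]
Finally, put
\[
\xi=\frac{z}{dr}=\frac{\zeta}{\tr U},\qquad \xi^0=\Bigl(\frac1d,\ldots,\frac1d\Bigr),\qquad G=\frac{F(\xi)}{F(\xi^0)}.
\]

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] $L_d=u_d(N)F(\xi^0)\,\EE G$, and $|G|\le e^{X/2}$.
\item[(b)] $d^{2N}/u_d(N)\le\binom{N+d^2-1}{N}$. Consequently $\PP(r<r_0)\le r_0^{2N}\binom{N+d^2-1}{N}$.
\item[(c)] If $r\le r_0$ and $d\ge r_0^{-2}$, then $|F(\zeta)|\le(5r_0d)^N$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{integral}, because $F$ is homogeneous of degree $N$ with nonnegative coefficients. For (b), apply the Cauchy--Schwarz inequality to $d^N=\sum f^\nu s_{\nu'}(1^d)$ and use $\sum s_{\nu'}(1^d)^2=\binom{N+d^2-1}{N}$.

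For (c), let $B=r_0d$, so that $B\ge|\tr U|$ and $B\ge\sqrt d$. The inequality $|1+v|\le\exp(\operatorname{Re}v+|v|^2/2)$ gives $|\prod_a(1+\zeta_ay)|\le e^{3/2}<5$ for $|y|=1/B$. By Parseval's identity, $\sum_j|e_j(\zeta/B)|^2\le25$. So each row of the dual Jacobi--Trudi determinant for $F(\zeta/B)$ has norm at most $5$. There are at most $N$ rows, and Hadamard's inequality gives the bound.
\end{proof}

We write $\Omega_\delta$ for the event that $|z_a-1|\le\delta$ for all $a$, where $\delta>0$ is small. We have $\frac1d\sum|z_a-1|^2=2(1-r)$ and $(z_a-1)^2=-z_a|z_a-1|^2$. Expanding in powers of $z_a-1$ therefore shows that on $\Omega_\delta$,
\begin{equation}\label{near}
M_2-r^2=-2(1-r)(1+O(\delta)),\qquad M_3-r^3=-6(1-r)(1+O(\delta)),
\end{equation}
with absolute implied constants. For arbitrary $U$, averaging the inequality $|z_a^j-1-j(z_a-1)|\le\binom j2|z_a-1|^2$ gives $|M_j-1|\le j^2(1-r)$, and hence
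\begin{equation}\label{far}
|M_j-r^j|\le2j^2(1-r).
\end{equation}

\subsection{The Schur function of the strip}

Now let $D=D_{n,k}$, and write $k=2q+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $|I|=q$. Define
\[
\Phi(t)=\Phi_\varepsilon(t)=\sum_{j\ge0}(-1)^je_{2j+\varepsilon}(\xi)\,t^j,\qquad \frac1{\Phi(t)}=\sum_{j\ge0}b_jt^j .
\]
Here $\Phi(0)=1$, because $e_1(\xi)=1$. The specialization $e_j\mapsto e_{2j+\varepsilon}(\xi)$ sends $h_j$ to $b_j$. The dual Jacobi--Trudi formula for $F$, followed by the two Jacobi--Trudi formulas for the rectangle $\langle n^q\rangle$, gives
\begin{equation}\label{JT}
F(\xi)=\det\bigl(e_{k+2(j-i)}(\xi)\bigr)_{i,j=1}^n=\det(b_{n+j-i})_{i,j=1}^q .
\end{equation}
Determinants of order $\lfloor k/2\rfloor$ also occur in the count of all tableaux of a strip by Baryshnikov and Romik \cite{BR}. The next lemma is a uniform version of the leading term in Widom's formula for banded Toeplitz determinants (see \cite{Alex}).

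\begin{lemma}\label{poles}
Suppose that $\Phi$ has exactly $q$ zeros $t_m$ $(m\in I)$ in the disc $|t|\le R$, all simple, and that $\eta=\max|t_m|/R<1$. Put $\alpha_m=-1/(t_m\Phi'(t_m))$. Then for $n\ge q$,
\[
F(\xi)=\bigl(c(\xi)+O(\eta^n)\bigr)\prod_{m\in I}t_m^{-n},\qquad
c(\xi)=\prod_{m\in I}\alpha_m\prod_{\substack{m,m'\in I\\ m\ne m'}}\Bigl(1-\frac{t_m}{t_{m'}}\Bigr).
\]
The implied constant depends only on $q$, $R$, and upper bounds for $|\alpha_m|$, for $1/|t_m|$, and for $1/|\Phi|$ on $|t|=R$.
\end{lemma}
\begin{proof}
By the residue theorem, $b_j=\sum_m\alpha_mt_m^{-j}+O(R^{-j})$. Substitute this in \eqref{JT} and expand by linearity in each row. A term that uses the same $t_m$ in two rows vanishes. The terms that use each $t_m$ once sum to $\prod\alpha_mt_m^{-n}\cdot\det(t_m^{i-1})\det(t_m^{1-j})$, which is the main term. Every other term has at least one $t_m^{-n}$ replaced by $O(R^{-n})$.
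\end{proof}

To find the zeros, set
\[
\Theta(y)=\sum_a\arctan(\xi_ay),\qquad V(y)=\frac12\sum_a\log(1+\xi_a^2y^2).
\]
We use these only when all $\xi_ay$ are small or near the positive real axis. Then $\prod_a(1\pm\ii\xi_ay)=e^{V\pm\ii\Theta}$, and taking even and odd parts gives
\begin{equation}\label{trig}
\Phi_0(y^2)=e^{V(y)}\cos\Theta(y),\qquad \Phi_1(y^2)=e^{V(y)}\,\frac{\sin\Theta(y)}{y}.
\end{equation}
A superscript $0$ will denote the value at $\xi^0$. Since $\Theta^0(d\tan\phi)=d\phi$, the polynomial $\Phi^0$ vanishes at
\[
t_m^0=d^2\tan^2\phi_m,\qquad m\in I\cup J.
\]
These are all of its zeros, because its degree is $\lfloor(d-\varepsilon)/2\rfloor=|I\cup J|$. If $R$ separates the zeros indexed by $I$ from those indexed by $J$, it follows that $\prod_{m\in I}1/t_m^0=\rho_{k,d}$ and $c(\xi^0)=C_{k,d}$.

For large $d$, the variation of $G$ is governed by
\[
\Delta=p_3(\xi)-p_3(\xi^0)=d^{-2}(M_3/r^3-1).
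\]

\begin{prop}\label{expand}
\begin{itemize}
\item[(a)] Fix $d\ge k$. Then $F(\xi^0)\sim C_{k,d}\rho_{k,d}^n$. If $\delta$ is small and $n\ge n_0(\delta)$, then on $\Omega_\delta$
\[
G=\exp\bigl(\beta X+O(\delta(X+1))\bigr),
\]
with an implied constant depending only on $k$ and $d$.
\item[(b)] There are positive constants $C_{k,\infty}$, $\rho_{k,\infty}$ and $\eta<1$ such that, as $d\to\infty$,
\[
C_{k,d}\to C_{k,\infty},\qquad \rho_{k,d}=\rho_{k,\infty}\exp\bigl(-k\kappa d^{-2}+O(d^{-4})\bigr),
\]
and $F(\xi^0)=C_{k,d}\rho_{k,d}^n(1+O(\eta^n))$ uniformly for large $d$.
\item[(c)] Fix $r_0>0$. As $n,d\to\infty$, uniformly on the event $r\ge r_0$,
\[
N\Delta=O(X/d^2),\qquad G=(1+o(1))\exp\bigl(-\kappa N\Delta+O(X/d^4)\bigr).
\]
\end{itemize}
\end{prop}
\begin{proof}
(a) Choose $R$ as above. On $\Omega_\delta$ we have $\xi=\xi^0+O(\delta)$, so Lemma \ref{poles} applies uniformly, with $t_m=t_m^0+O(\delta)$ and $c(\xi)=C_{k,d}+O(\delta)$.

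Write $\xi_a=(1+v_a)/d$. Then $\sum v_a=0$, $v_a=O(\delta)$ and $\sum|v_a|^2=d(r^{-2}-1)$. By \eqref{near}, $\sum v_a^2=-2d(1-r)(1+O(\delta))$. For $\phi$ near $\phi_m$, Taylor's theorem gives
\begin{align*}
\Theta(d\tan\phi)&=d\phi-\sin^3\phi\cos\phi\sum v_a^2+O\Bigl(\sum|v_a|^3\Bigr)\\
&=d\phi+2d(1-r)\sin^3\phi\cos\phi+O(\delta(1-r)).
\end{align*}
By \eqref{trig} and continuity, $t_m=d^2\tan^2\phi$, where $\phi=\phi_m+O(\delta)$ satisfies $\Theta(d\tan\phi)=d\phi_m$. Hence $\phi-\phi_m=-2(1-r)\sin^3\phi_m\cos\phi_m+O(\delta(1-r))$, and so
\[
\log(t_m/t_m^0)=-4(1-r)\sin^2\phi_m+O(\delta(1-r)).
\]
Sum over $m\in I$, multiply by $-n$, and use $X=2N(1-r)(1+O(\delta))$.

(b) and (c) Let $r\ge r_0$, which includes the case $\xi=\xi^0$. We have $|p_j(\xi)|\le d(dr_0)^{-j}$. So for $|y|\le k\pi$ and large $d$,
\[
V(y)=O(d^{-1}),\qquad \Theta(y)=y-\frac{p_3(\xi)}3y^3+\frac{p_5(\xi)}5y^5-\cdots=y+O(d^{-2}).
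\]
Thus $\Phi(y^2)$ tends to $\cos y$ or $(\sin y)/y$ as $d\to\infty$, uniformly in $y$ and $\xi$. Take $R=(k\pi/2)^2$. By Rouch\'e's theorem, Lemma \ref{poles} applies uniformly for large $d$. The zeros are $t_m=y_m^2$, where $\Theta(y_m)=m\pi/2$ and $y_m=m\pi/2+O(d^{-2})$. Moreover $c(\xi)$ tends uniformly to the corresponding constant $C_{k,\infty}$ for the limiting function, and this constant is nonzero. Together with the Taylor expansion of $\tan\phi_m$, this proves (b).

By \eqref{far}, $|p_j(\xi)-p_j(\xi^0)|\le2j^2(1-r)\,d(dr_0)^{-j}$. Therefore $\Delta=O((1-r)d^{-2})$ and
\[
\Theta(y)-\Theta^0(y)=-\tfrac13y^3\Delta+O((1-r)d^{-4}).
\]
Now $\Theta(y_m)=\Theta^0(y_m^0)$, and the derivative of $\Theta^0$ is $1+O(d^{-2})$. It follows that $y_m-y_m^0=\frac13(m\pi/2)^3\Delta+O((1-r)d^{-4})$, and so
\[
\sum_{m\in I}\log\frac{t_m}{t_m^0}=\frac{\pi^2\Delta}{6}\sum_{m\in I}m^2+O((1-r)d^{-4})=k\kappa\Delta+O((1-r)d^{-4}).
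\]
Since $N(1-r)\le X/2$, part (c) follows from Lemma \ref{poles}.
\end{proof}

\subsection{The eigenvalues}

We first treat the range $d=o(\sqrt N)$, which includes fixed $d$.

\begin{lemma}\label{small}
Let $N\to\infty$ with $d\ge2$ and $d^2/N\to0$.
\begin{itemize}
\item[(a)] For each fixed $\delta>0$, $N\,\PP(\Omega_\delta^c)\to0$.
\item[(b)] If $0<\sigma\le\frac34$ and $\sigma N\to\infty$, then $\log\EE e^{\sigma X}\sim-\frac{d^2-1}{2}\log(1-\sigma)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume $\delta<1$. By Lemma \ref{basic}(b), $\PP(r<2/3)\le(2/3)^{2N}e^{o(N)}$. List the eigenvalues in random order, and put $S=\zeta_2+\cdots+\zeta_d$. If $r\ge2/3$ then $1\le|S|\le d-1$. (For $d=2$ this always holds.)

Condition on $\zeta_2,\ldots,\zeta_d$ with $|S|\ge1$, and let $\vartheta\in[-\pi,\pi]$ be the angle from $S$ to $\zeta_1$. Since $\tr U=S+\zeta_1$, we have $|z_1-1|\le|\vartheta|$. By Weyl's integration formula, $\vartheta$ has density proportional to
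\[
\gamma(\vartheta)^N\prod_{b\ge2}|\zeta_1-\zeta_b|^2,\qquad \gamma(\vartheta)=|S|^2+1+2|S|\cos\vartheta.
\]
The product is at most $4^{d-1}$. Its mean over $|\vartheta|\le\delta/2$ is at least $e^{-O(d)}$ by Jensen's inequality, because the mean of $\log|\zeta_1-\zeta_b|$ over an arc of length $\delta$ is bounded below independently of $\zeta_b$. Also
\[
\gamma(\delta)/\gamma(\delta/2)\le1-(\cos(\delta/2)-\cos\delta)/d.
\]
So the conditional probability that $|\vartheta|>\delta$ is at most $\exp(O(d)-c_\delta N/d)$, for some $c_\delta>0$. Sum over the $d$ eigenvalues, and note that $d=o(N/d)$ and $N/d\ge\sqrt N$.

(b) We use a Schwinger--Dyson identity. Let $E_{ab}$ be a matrix unit. By invariance of Haar measure and analytic continuation, the derivative of
\[
U_{ab}(\tr U)^N(\tr U^{-1})^{N+1}
\]
along $U\mapsto e^{tE_{ab}}U$ has integral zero. Summing over $a$ and $b$ gives
\[
\int\Bigl(d\,|p_1|^{2N+2}+Np_2\,p_1^{N-1}\overline{p_1}^{\,N+1}-(N+1)d\,|p_1|^{2N}\Bigr)dU=0,
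\]
where $p_j=\tr U^j$. Since $p_2\overline{p_1}/p_1=dM_2$, this says that
\[
N\,\EE(1-M_2)+d^2\,\EE(1-r^2)=d^2-1 .
\]
On $\Omega_\delta$ we have $1-M_2=2(1-r^2)(1+O(\delta))$ by \eqref{near}. By (a), the complement of $\Omega_\delta$ contributes $o(1)$ to the left side. As $\delta$ is arbitrary,
\[
\frac{u_d(N+1)}{d^2u_d(N)}=\EE r^2=1-(1+o(1))\frac{d^2-1}{2N}.
\]
This holds along every sequence with $d^2/N\to0$, so it holds uniformly with $N$ replaced by any $j\in[N/5,N]$. For an integer $1\le h\le4N/5$ we get
\[
\log\EE r^{-2h}=\log\frac{d^{2h}u_d(N-h)}{u_d(N)}\sim\frac{d^2-1}2\sum_{j=N-h}^{N-1}\frac1j .
\]
Finally, $e^{\sigma X}=r^{-2\sigma N}$ lies between the values of $r^{-2h}$ for $h=\lfloor\sigma N\rfloor$ and $h=\lceil\sigma N\rceil$.
\end{proof}

When $d$ has order $\sqrt N$, we use the Gross--Witten matrix model, whose connection with increasing subsequences was developed by Johansson \cite{Joh}. For a probability measure $\mu$ on the unit circle, let
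\[
\mathcal E(\mu)=-\iint\log|z-z'|\,d\mu(z)\,d\mu(z').
\]
We quote two results.
\begin{description}
\item[U1.] \cite{HP} The empirical eigenvalue measure of a Haar unitary $d\times d$ matrix satisfies a large deviation principle in the weak topology, with speed $d^2$ and rate function $\mathcal E$.
\item[U2.] \cite{GW}, \cite[Chapter 5]{HPbook} For $\lambda>0$, the functional $\mathcal E(\mu)-\frac2\lambda\operatorname{Re}\int z\,d\mu$ has a unique minimizer $\mu_\lambda$. Its density in $\vartheta=\arg z$ is $\frac1{2\pi}(1+\frac2\lambda\cos\vartheta)$ if $\lambda\ge2$. If $\lambda\le2$, the density is $\frac2{\pi\lambda}\cos\frac\vartheta2\,(\frac\lambda2-\sin^2\frac\vartheta2)^{1/2}$ on the arc where this is real.
\end{description}
For $\lambda\le2$ the variable $\sin(\vartheta/2)$ is semicircular, with $2j$th moment $\frac1{j+1}\binom{2j}j(\lambda/8)^j$. So the first and third moments of $\mu_\lambda$ are
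\begin{equation}\label{moments}
(m_1,m_3)=\begin{cases}\bigl(1-\frac\lambda4,\ (1-\frac\lambda2)^2(1-\frac{5\lambda}4)\bigr),&\lambda\le2,\\[2pt] (1/\lambda,\ 0),&\lambda\ge2.\end{cases}
\end{equation}

\begin{lemma}\label{delta}
If $d\to\infty$ and $d/\sqrt N\to x\in[0,\infty)$, then $N\Delta\to-\psi(x)$ in probability.
\end{lemma}
\begin{proof}
Suppose that $x=0$. Lemma \ref{small}(b) with $\sigma=A/d^2$ gives
\begin{equation}\label{mgf}
\EE e^{AX/d^2}\to e^{A/2}\quad\text{for every fixed }A>0.
\end{equation}
Taking $A=1$ and $A=2$ shows that the variance of $e^{X/d^2}$ tends to $0$, so $X/d^2\to\frac12$ in probability. On $\Omega_\delta$, \eqref{near} gives $N\Delta=-3Xd^{-2}(1+O(\delta))$. By Lemma \ref{small}(a), $N\Delta\to-\frac32$.

Suppose that $x>0$. The measure $\PP$ is Haar measure reweighted by $\exp(2N\log|\int z\,d\mu|)$, where $\mu$ is the empirical measure. The logarithm is continuous with values in $[-\infty,0]$, and $2N/d^2\to2/x^2$. By U1 and Varadhan's lemma, with probability tending to $1$ the measure $\mu$ lies in any given neighborhood of the set of minimizers of
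\[
\mathcal H(\mu)=\mathcal E(\mu)-\frac2{x^2}\log\Bigl|\int z\,d\mu\Bigr| .
\]
Choose $\lambda=x$ if $x\ge2$ and $\lambda=4x^2/(4+x^2)$ otherwise. In both cases \eqref{moments} gives $m_1=\lambda/x^2$. Rotate $\mu$ so that $v=\int z\,d\mu\ge0$. The inequality $\log v\le\log m_1+v/m_1-1$ gives
\[
\mathcal H(\mu)\ge\mathcal E(\mu)-\frac2\lambda v-\frac2{x^2}(\log m_1-1),
\]
with equality at $\mu_\lambda$. By U2, the minimizers of $\mathcal H$ are exactly the rotations of $\mu_\lambda$. Hence $M_3/r^3\to m_3/m_1^3$ in probability. This limit is $(1-x^2)(1-x^2/4)^2$ for $x\le2$ and $0$ for $x\ge2$. In both cases $x^{-2}(m_3/m_1^3-1)=-\psi(x)$.
\end{proof}

\subsection{Completing the proof}

\begin{prop}\label{limit}
Let $n\to\infty$.
\begin{itemize}
\item[(a)] If $d$ is fixed, then $\EE G\to(1-\beta)^{-(d^2-1)/2}$.
\item[(b)] If $d\to\infty$ and $d/\sqrt N\to x\in[0,\infty)$, then $\EE|G-e^{\kappa\psi(x)}|^2\to0$.
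\end{itemize}
\end{prop}
\begin{proof}
(a) By Lemma \ref{small}(b), $\EE e^{\sigma X}\to(1-\sigma)^{-(d^2-1)/2}$ for $0<\sigma\le\frac34$. It therefore suffices to show that $\EE|G-e^{\beta X}|\to0$. On $\Omega_\delta$, Proposition \ref{expand}(a) gives
\[
|G-e^{\beta X}|\le e^{A\delta}e^{(\beta+A\delta)X}-e^{\beta X},
\]
with $A$ independent of $\delta$. The limit of the expectation of the right side tends to $0$ with $\delta$. Off $\Omega_\delta$ we have $|G-e^{\beta X}|\le2e^{X/2}$ by Lemma \ref{basic}(a). By H\"older's inequality this contributes at most $2(\EE e^{3X/4})^{2/3}\,\PP(\Omega_\delta^c)^{1/3}$, which tends to $0$.

(b) By Proposition \ref{expand}(b), there is $b\in(0,1)$ with $F(\xi^0)\ge b^N$ for large $n$ and $d$. Eventually $\binom{N+d^2-1}{N}\le2^{(2+x^2)N}$. Fix $r_0$ so small that $(5r_0/b)^2\,2^{2+x^2}<1$. Parts (b) and (c) of Lemma \ref{basic} give $\PP(r<r_0)\to0$ and
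\[
\EE\bigl(|G|^2\,1_{r<r_0}\bigr)=\frac{1}{u_d(N)F(\xi^0)^2}\int_{r<r_0}|F(\zeta)|^2\,dU\le\Bigl(\frac{5r_0}{b}\Bigr)^{2N}2^{(2+x^2)N}\to0 .
\]
On the event $r\ge r_0$, Proposition \ref{expand}(c) gives $|G|\le2e^{AX/d^2}$ for some constant $A$. If $x>0$, then $X/d^2$ is bounded on this event. If $x=0$, we have \eqref{mgf}. In both cases $G\,1_{r\ge r_0}$ is bounded in $L^4$ and $1_{r\ge r_0}X/d^4\to0$ in probability. By Proposition \ref{expand}(c) and Lemma \ref{delta}, $G\,1_{r\ge r_0}\to e^{\kappa\psi(x)}$ in probability, and hence in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove the formula along every sequence $(n,d)$ with $n\to\infty$. Passing to a subsequence, we may assume either that $d$ is fixed, or that $d\to\infty$ and $d/\sqrt N\to x\in[0,\infty]$. By Lemma \ref{basic}(a) and Proposition \ref{expand},
\[
L_d\sim C_{k,d}\,\rho_{k,d}^n\,u_d(N)\,\EE G.
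\]
If $d$ is fixed, apply Proposition \ref{limit}(a) and $\psi(0)=\frac32$. If $d\to\infty$, then $(1-\beta)^{-(d^2-1)/3}\to e^\kappa$, so Proposition \ref{limit}(b) settles the case $x<\infty$.

Let $x=\infty$, and put $d_1=\lceil3\sqrt N\rceil$. The expected number of increasing subsequences of length $d_1$ in a uniformly random permutation is $\binom N{d_1}/d_1!\le(e^2/9)^{d_1}$. So $u_{d_1}(N)\sim u_d(N)\sim N!$. By Proposition \ref{expand}(b) and \eqref{psi}, the right side of the theorem is asymptotic to $C_{k,\infty}\rho_{k,\infty}^nN!$ both at $d_1$ and at $d$. By the case $x=3$, so is $L_{d_1}$.

On the other hand, for fixed $n$ the polynomial $d\mapsto F(1^d)$ has leading term $f^Dd^N/N!$. Letting $d\to\infty$ in Proposition \ref{expand}(b) gives
\begin{equation}\label{total}
f^D=C_{k,\infty}\rho_{k,\infty}^nN!\,(1+O(\eta^n)).
\end{equation}
Since $L_{d_1}\le L_d\le f^D$, the proof is complete.
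\end{proof}

\subsection{Product formulas}

For $d\le k+1$, Lewis's results and the hook-length formula show that the ratio of consecutive terms of the sequence $|\LL_{n,k}(12\cdots(d+1))|$ is a rational function of $n$. With one possible exception, this fails for all longer patterns.

\begin{cor}
If $2\le k\le d-2$ and $(k,d)\ne(3,6)$, then $\rho_{k,d}$ is irrational, and the ratio of consecutive terms of $|\LL_{n,k}(12\cdots(d+1))|$ is not a rational function of $n$.
\end{cor}
\begin{proof}
By Corollary \ref{fixed}, the ratio tends to $d^{2k}\rho_{k,d}$. A rational function with rational values at all large integers has rational coefficients, so it suffices to prove the first claim.

The numbers $t_m^0$ are the zeros of the rational polynomial $\Phi^0$. They are positive, and $1/\rho_{k,d}$ is the product of the $q$ smallest. If this product is rational, then $\{t_m^0:m\in I\}$ is stable under Galois conjugation. Now
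\[
t_m^0=d^2\,\frac{1-\cos(m\pi/d)}{1+\cos(m\pi/d)},
\]
so $t^0_m$ and $t^0_{m'}$ are conjugate whenever $\gcd(m,2d)=\gcd(m',2d)$. This equality holds for $m=\min I$ and $m'=\max J$, which is a contradiction, unless $k$ is odd and $d\equiv2\pmod4$. In that case it holds for the pairs $\{4,d-2\}$ and $\{2,d-4\}$. Then $4\in J$ and $d-4\in I$, which forces $(k,d)=(3,6)$.
\end{proof}

\section{Alternating permutations of either parity}\label{odd}

For $k=2$ we can also treat odd lengths and decreasing patterns.

\begin{thm}\label{alt}
Let $p$ be either monotone pattern of length $d+1$, and let $\phi=\pi/2d$. As $N\to\infty$, uniformly in $d\ge2$,
\[
|A_N(p)|\sim\frac{4\cos^{\tau d}\phi}{d\sin2\phi}\cdot\frac{(\sec\phi)^{2(d^2-1)\psi(d/\sqrt N)/3}}{(d\tan\phi)^N}\cdot u_d(N).
\]
Here $\tau=0$ if $N$ is odd. If $N$ is even, then $\tau=1$ for the increasing pattern and $\tau=-1$ for the decreasing pattern.
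\end{thm}
\begin{proof}
For $k=2$ we have $\beta=\sin^2\phi$ and $\rho_{2,d}=(d\tan\phi)^{-2}$. At $\xi^0$, \eqref{trig} reads $\Phi_0(d^2\tan^2\vartheta)=\sec^d\vartheta\cos d\vartheta$. Differentiating at $\vartheta=\phi$ gives $C_{2,d}=\alpha_1=4\cos^d\phi/(d\sin2\phi)$. So the case $\tau=1$ is Theorem \ref{main}.

The set $A_N$ consists of the reading words of a ribbon. The Schur function $F_N$ of the conjugate ribbon is the generating function for words $c_1<c_2\ge c_3<\cdots$ of length $N$. Carlitz's formula \cite{Carlitz} (see also \cite[Section 2]{StanAlt}) states that
\[
\sum_nF_{2n}t^n=\frac1{\Phi_0(t)},\qquad \sum_nF_{2n+1}t^n=\frac{\Phi_1(t)}{\Phi_0(t)}.
\]
Reversal exchanges the two patterns. It preserves $A_{2n+1}$, and it sends $A_{2n}$ to the reading words of $D_{n,2}'$. The latter shape has $F=\omega F_{2n}$, and $\omega\Phi_0(t)=\Phi_0(t)/\prod_a(1+\xi_a^2t)$. So in both remaining cases $F$ is the coefficient of $t^n$ in $W/\Phi_0$, where
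\[
W=\Phi_1\quad(\tau=0),\qquad W=\prod_a(1+\xi_a^2t)\quad(\tau=-1).
\]
The residue theorem, used as in Lemma \ref{poles}, gives $F(\xi)=(\alpha_1W(t_1)+O(\eta^n))\,t_1^{-n}$. By \eqref{trig}, the value of $W(t_1)$ at $\xi^0$ is $\sec^d\phi/(d\tan\phi)$ in the first case and $\sec^{2d}\phi$ in the second.

For fixed $d$, the polynomial $W$ depends analytically on $\xi$. For $d\to\infty$ and $r\ge r_0$, it tends uniformly on compact sets to $(\sin\sqrt t)/\sqrt t$ or to $1$, and neither vanishes at $t=\pi^2/4$. Hence Proposition \ref{expand} holds with $C_{2,d}$ multiplied by the value of $W(t_1)$ at $\xi^0$. For odd $N$, replacing $2n$ by $N$ in the estimates for $G$ changes the exponent by $O(1-r)$ in part (a) and by $O(d^{-2})$ in part (c), which is within the stated errors. The rest of the proof of Theorem \ref{main} uses the shape only through Proposition \ref{expand} and Lemma \ref{basic}, so it applies unchanged.
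\end{proof}

For $d=3$ and $N=2n+1$ this gives $8\sqrt3\cdot27^n/(\pi n^4)$, in agreement with Lewis's exact formula for $|A_{2n+1}(1234)|$.

\section{The RSK shape and the longest increasing subsequence}\label{shape}

Because Proposition \ref{limit}(b) gives convergence in $L^2$, it controls the whole RSK shape.

\begin{thm}\label{TV}
Fix $k\ge2$, let $n\to\infty$, and let $d\to\infty$ at any rate. Choose elements of $\LL_{n,k}(12\cdots(d+1))$ and of $S_{nk}(12\cdots(d+1))$ uniformly at random. The total variation distance between the laws of their RSK shapes tends to $0$. The same holds for $A_N$ and $S_N$.
\end{thm}
\begin{proof}
We may assume that $d/\sqrt N\to x\in[0,\infty]$. The two laws give a shape $\nu$ with $\nu_1\le d$ the probabilities $g_\nu f^\nu/L_d$ and $(f^\nu)^2/u$, where $u=u_d(N)$.

Suppose that $x<\infty$, and put $K=e^{\kappa\psi(x)}$ and $\Lambda=KF(\xi^0)$. By orthonormality,
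\[
\sum_{\nu_1\le d}(g_\nu-\Lambda f^\nu)^2=\int|F-\Lambda p_1^N|^2\,dU=u\,F(\xi^0)^2\,\EE|G-K|^2.
\]
The Cauchy--Schwarz inequality and Proposition \ref{limit}(b) give
\[
\sum_{\nu_1\le d}\Bigl|\frac{g_\nu f^\nu}{\Lambda u}-\frac{(f^\nu)^2}{u}\Bigr|\le\frac{(\EE|G-K|^2)^{1/2}}{K}\to0.
\]
Since $L_d\sim\Lambda u$, the claim follows.

If $x=\infty$, the proof of Theorem \ref{main} shows that all but a vanishing fraction of each set avoids $12\cdots(d_1+1)$, where $d_1=\lceil3\sqrt N\rceil$. So this case reduces to $x=3$. For $A_N$, use the proof of Theorem \ref{alt}.
\end{proof}

Taking $d=N$ shows that the shape of a random element of $\LL_{n,k}$ is asymptotically Plancherel distributed. The theorem of Baik, Deift and Johansson \cite{BDJ} is the following statement for $S_N$, and by R1 it now carries over.

\begin{cor}
Fix $k$, and let $w$ be uniformly random in $\LL_{n,k}$, with $N=nk$, or in $A_N$. As $N\to\infty$,
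\[
\frac{\is(w)-2\sqrt N}{N^{1/6}}
\]
converges in distribution to the GUE Tracy--Widom law. The same is true for the length of the longest decreasing subsequence.
\end{cor}

\begin{NB}
Theorem \ref{main} is sharper than this in the lower tail, where both probabilities are exponentially small. If $d/\sqrt N\to x\in(0,2]$, then Theorem \ref{main}, Proposition \ref{expand}(b) and \eqref{total} give
\[
\frac{\Pr_{\LL_{n,k}}(\is(w)\le d)}{\Pr_{S_N}(\is(w)\le d)}\longrightarrow
\exp\Bigl(\frac{\pi^2(k^2-1)}{36}\cdot\frac{(x^2-1)(1-x^2/4)^2}{x^2}\Bigr).
\]
So avoidance is more likely in $\LL_{n,k}$ than in $S_N$ when $1<x<2$, and less likely when $0<x<1$.
\end{NB}

\end{document}
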